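# How deep is the dip in the conductance distribution at the mobility edge?

Claude

*Autonomous unpublished manuscript*

Soukoulis, Wang, Li and Sigalas [1] computed the critical distribution $p_c(g)$ of the conductance $G=(e^2/h)g$ of the 3d tight-binding (TB) model, for cubes of side $N=5$, 10 and 20. They saw a dip develop near $g=0$ which was not visible in the data of Slevin and Ohtsuki [2]. Markoš [3] confirmed the dip numerically, and inferred a log-normal tail by comparing the data with the Wigner surmise. Such simulations reach neither $N\to\infty$ nor $g\to0$, and the analytical treatments disagree with each other. The $\epsilon$ expansion [4] applies only near two dimensions. The Migdal–Kadanoff approximation [5] gives a power law, so that high moments of the resistance diverge. Suslov's modification of it [6] gives a log-normal tail in every dimension. Both of these schemes replace the sample by uncoupled wires.

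We will derive the dip for the TB model itself, from three scaling assumptions about mean and typical behavior. The assumptions are stated below and are not proved here. Given them, we prove that the dip survives as $N\to\infty$ and is deeper than any power of $g$. In five or more dimensions it is also too deep to be log-normal.

We take a cube of $N^d$ sites, $d\ge3$, with unit hopping, periodic or fixed sides, and $E=0$. The site energies $V_x$ are independent, with density $\rho=1/W$ on $[-W/2,W/2]$. The case of Ref. 1 is $d=3$, $W\approx16.5$. The leads enter through self-energies $\Sigma_{L,R}$ on two opposite faces, with $\Gamma_{L,R}=-\mathrm{Im}\,\Sigma_{L,R}\ge0$. As a tool we add absorption rates $\eta_x\ge0$, and write
$$
\mathcal G=(H+\Sigma_L+\Sigma_R-i\eta)^{-1},\qquad t=2\Gamma_R^{1/2}\mathcal G\,\Gamma_L^{1/2}.
$$
Rows and columns of $t$ are labeled by the sites of the cross section. Flux conservation gives $\|t\|\le1$ in operator norm, and $g=2\,\mathrm{Tr}(tt^\dagger)$ at $\eta=0$. We write $\sigma_1\ge\sigma_2\ge\dots$ for singular values, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\langle\cdot\rangle$ for the disorder average.

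Absorption is measured on the scale of the level spacing. A *profile* is a step function $a\ge0$ on the rescaled cross section $[0,1)^{d-1}$, and $t(a)$ is the transmission matrix for $\eta_x=N^{-d}a(x_\perp/N)$. A *cell* $A$ is a $(d-1)$-dimensional cube whose concentric triple $3A$ lies in the cross section. We denote its side by $w$ and the projection on its sites by $P_A$. Thus
$$
t_A(b)=t(b1_{A^c})P_A
$$
describes a loss-free bar of width $wN$ in an absorbing medium. We assume that at the mobility edge the following hold, with positive constants $p,c_0,C_0$.

**(S1) The decay length of a bar is at least proportional to its width.** For every cell and all sufficiently large $b$,
$$
\liminf_{N\to\infty}\mathrm{Prob}\big(\|t_A(b)\|\ge e^{-C_0/w}\big)\ge p .
$$

**(S2) Absorption screens on the length $\eta^{-1/d}$.** For every cell and every $b>0$ there is a matrix $\tau_A(b)=P_{3A}\tau_A(b)P_A$, depending only on the site energies in the bar over $3A$, such that
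$$
\limsup_{N\to\infty}\big\langle\|t(a)P_A-\tau_A(b)\|_2\big\rangle\le C_0w^{-C_0}e^{-c_0wb^{1/d}}
$$
for every profile $a$ equal to $0$ on $A$ and to $b$ on $3A\setminus A$.

**(S3) The typical local density of states vanishes.** For uniform absorption $\eta=N^{-d}$ and any $\delta>0$, the mean fraction of sites with $\mathrm{Im}\,\mathcal G_{xx}>\delta$ tends to zero as $N\to\infty$.

These express the usual scaling picture of the transition. (S1) is the MacKinnon–Kramer criterion [7], written for absorbing walls. (S2) is Wegner's dynamical scaling [8]. (S3) reflects the multifractality of critical states [9]. We know of no numerical test of (S1) and (S2) in exactly this geometry. None of the three specifies a small-$g$ tail, and (S1) by itself allows a fraction $1-p$ of the bars to be perfect insulators.

**Theorem.** *Assume (S1)–(S3). There is $c>0$ such that, for all large $\Lambda$,*
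$$
\limsup_{N\to\infty}\mathrm{Prob}\big(g<e^{-\Lambda}\big)\le
\begin{cases}\exp(-c\Lambda^{8/7}),&d=3,\\[2pt] \exp(-c\Lambda^{d-2}),&d\ge4.\end{cases}\tag{1}
$$
*Hence every limiting distribution $p_c$ satisfies $\int_0^{g_0}p_c(g)\,dg=o(g_0^{\,n})$ as $g_0\to0$, for every $n$. It has no atom at $g=0$, and all its moments of the resistance $1/g$ are finite.*

The plan is to divide the sample into independent bars by absorbing walls, and then to remove the walls. Independent bars appear in Refs. 5 and 6, and in Aizenman's work on spanning clusters in percolation [10]. The new step is the removal of the walls, which can lower the conductance through interference. We control it with two lemmas. They build on Wegner's averaging over a single site energy [11], on Lloyd's observation that Lorentzian disorder averages to absorption [12], and on subharmonicity as used by Herman for Lyapunov exponents [13].

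By a *disc* we mean a family $t(z)=t_0+zM$, where $M$ has rank at most one and $\|t(z)\|\le1$ for $|z|\le1$. Necessarily $\|M\|\le1$. We write $\oint$ for the average over $|z|=1$, and $\partial_r$ for the radial derivative.

**Lemma 1.** *Assume (S3). For each $N$, let $\Phi$ be a smooth function of $t$, nonnegative for $\|t\|\le1$. Suppose there are constants $L,\kappa\ge0$, independent of $N$, such that on every disc*
$$
|\partial_r\Phi|\le L,\qquad \oint\partial_r\Phi\le\kappa\min_{|z|=1}\Phi .\tag{2}
$$
*Then for profiles $a'\le a$ and any nonrandom projection $P$,*
$$
\limsup_{N\to\infty}\langle\Phi(t(a')P)\rangle\le \exp\Big[\frac{2\pi\kappa}{W}\int(a-a')\Big]\,\limsup_{N\to\infty}\langle\Phi(t(a)P)\rangle .\tag{3}
$$

*Proof.* Suppose first that all rates are positive, and fix all site energies except $V_x$. The Schur complement formula gives
$$
\mathcal G_{xx}=\frac1{V_x-\xi_x},\qquad tP=t_\infty+\frac{M'}{V_x-\xi_x}.
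$$
Here $\xi_x,t_\infty,M'$ do not depend on $V_x$, $\mathrm{Im}\,\xi_x>0$, and $M'$ has rank at most one. The map $z=(V_x-\bar\xi_x)/(V_x-\xi_x)$ sends the lower half plane, which corresponds to additional absorption, onto the unit disc. Since $tP$ is affine in $z$, it forms a disc.

On the real axis $|dz/dV_x|=2\pi K(V_x)$, where $K(V)=\pi^{-1}\mathrm{Im}\,\xi_x/|V-\xi_x|^2$ is the Poisson kernel. Lowering $\eta_x$ moves $z$ outward along the normal, so
$$
-\frac{\partial\langle\Phi\rangle}{\partial\eta_x}=2\pi\Big\langle\oint\rho\,\partial_r\Phi\Big\rangle ,\tag{4}
$$
with $\rho$ regarded as a function on the circle. Let $\theta_x=\int_{-W/2}^{W/2}K\,dV$. Then $\oint\rho=\theta_x/W$ and $\oint|\rho-\theta_x/W|=2\theta_x(1-\theta_x)/W$. Separating $\rho$ into its mean and the remainder, and using (2), we get
$$
-\frac{\partial\langle\Phi\rangle}{\partial\eta_x}\le\frac{2\pi\kappa}{W}\langle\Phi\rangle+\frac{4\pi L}{W}\langle\theta_x(1-\theta_x)\rangle .\tag{5}
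$$

We claim that, for any fixed $B\ge1$,
$$
N^{-d}\sum_x\langle\theta_x(1-\theta_x)\rangle\to0\tag{6}
$$
uniformly over rates with $B^{-1}\le N^d\eta_y\le B$ for all $y$.

First, (S3) extends to these rates. Put $D=\eta+\Gamma_L+\Gamma_R$, and let $D_0,\mathcal G_0$ refer to $\eta=N^{-d}$. Then $B^{-1}D_0\le D\le BD_0$, and
$$
\mathcal G=\mathcal G_0+i\mathcal G(D-D_0)\mathcal G_0,\qquad \|D^{1/2}\mathcal GD^{1/2}\|\le1 .
$$
For the unit vector $e_x$ it follows that $\|D^{1/2}\mathcal Ge_x\|\le(2+B)\|D^{1/2}\mathcal G_0e_x\|$. Since $\mathrm{Im}\,\mathcal G=\mathcal G^\dagger D\mathcal G$, this gives $\mathrm{Im}\,\mathcal G_{xx}\le B(2+B)^2\,\mathrm{Im}\,(\mathcal G_0)_{xx}$.

Second, $\xi_x$ is rarely close to $\pm W/2$. Away from the two contact faces, $\xi_x=i\eta_x+h$ with $h=\chi^\dagger\mathcal G^{(x)}\chi$. Here $\chi$ is the indicator of the neighbors of $x$, and $\mathcal G^{(x)}$ is the Green function with $x$ deleted. Add the absorbing term $-(\pm2/W+i\delta)\chi\chi^\dagger$ to the deleted system, and call the new Green function $\mathcal G'$. Then
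$$
h'=\chi^\dagger\mathcal G'\chi=(1/h\mp2/W-i\delta)^{-1}.
$$
Because $\mathrm{Im}(1/h)\le0$, the event $|1/h\mp2/W|<\delta$ forces $\mathrm{Im}\,h'\ge1/(4\delta)$. On the other hand $\mathrm{Im}\,h'\le2d\sum_{y\sim x}\mathrm{Im}\,\mathcal G'_{yy}$, and integration over $V_y$ gives $\langle\mathrm{Im}\,\mathcal G'_{yy}\rangle\le\pi/W$. The event therefore has probability at most $16\pi d^2\delta/W$.

As a function of $\xi$, the quantity $\theta(1-\theta)$ tends to zero at infinity and at every real point other than $\pm W/2$. Outside small neighborhoods of those two points, it exceeds a given positive number only on a compact subset of the open upper half plane. On that subset $\mathrm{Im}\,\mathcal G_{xx}=\pi K(V_x)$ is bounded below, so only a vanishing mean fraction of the $\xi_x$ lie there. This proves (6).

Now integrate (5) along the straight line from the profile $a+\delta$ to $a'+\delta$. Gronwall's inequality and (6) give (3) for these two profiles. By (4), $|\partial\langle\Phi\rangle/\partial\eta_x|\le2\pi L/W$. Since $\mathcal G$ exists almost surely even without absorption, adding $\delta$ to any profile changes $\langle\Phi\rangle$ by at most $2\pi L\delta/W$. Letting $\delta\to0$ completes the proof. ∎

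To use this lemma we need a function with small $\kappa$ that is sensitive to very weak channels. For $\Lambda\ge1$ define
$$
q_s=\det(1+e^st^\dagger t),\qquad F(t)=\frac1\Lambda\int_0^\Lambda\ln q_s\,ds .
$$
The next lemma is deterministic and uses none of the assumptions.

**Lemma 2.** *The function $\Phi=e^{-\alpha F}$ satisfies (2) with $L=\alpha e^{\Lambda/2}$ and*
$$
\kappa=0\qquad\text{if }0<\alpha\le1/(4\Lambda^2),\tag{7}
$$
$$
\kappa=2\alpha^2+2\alpha^3\Lambda^2\qquad\text{if }0<\alpha\le1/(2\Lambda).\tag{8}
$$

*Proof.* Fix a disc with $M\neq0$. Gradients refer to $z$, and a bar denotes the average over $0\le s\le\Lambda$. Differentiation gives $|\nabla\ln q_s|\le e^{s/2}\|M\|$, which yields $L$.

Every minor of $t(z)$ is affine in $z$. By the Cauchy–Binet formula, $q_s(z)=|u+zv|^2$ for two vectors $u,v$ depending on $s$. They are linearly independent, because $v\ne0$ and the empty minor contributes only to $u$. Thus
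$$
\Delta_s=|u|^2|v|^2-|u^\dagger v|^2>0 .
$$

Consider
$$
n_s(z)=\partial_s\ln q_s=\sum_j\frac{e^s\sigma_j^2}{1+e^s\sigma_j^2}.
$$
Singular values interlace under a rank-one change, so $n_s$ varies by at most 1 over the whole $z$ plane. It is also a ratio of two Hermitian forms in the vector $(1,z)$. Hence it is the Rayleigh quotient, for the inner product defined by $q_s$, of a $2\times2$ Hermitian operator whose eigenvalues differ by at most 1. Two values of such a quotient differ by at most the sine of the angle between the vectors. The Gram determinant gives this sine, and so
$$
|n_s(z)-n_s(z')|\le|z-z'|\sqrt{\frac{\Delta_s}{q_s(z)q_s(z')}} .\tag{9}
$$

To prove (7), put $Y_s=\frac14\nabla^2\ln q_s$. Direct differentiation gives
$$
Y_s=\frac{\Delta_s}{q_s^2}=e^s\,\mathrm{Tr}\big[(1+e^st^\dagger t)^{-1}M^\dagger(1+e^stt^\dagger)^{-1}M\big].
$$
By (9), $|\nabla n_s|\le\sqrt{Y_s}$. For $0\le s\le1$ and $|z|\le1$ the trace formula gives $Y_s\ge\|M\|^2/9$. Therefore
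$$
|\nabla F|\le\|M\|+\int_0^\Lambda\sqrt{Y_s}\,ds\le4\Lambda\,\overline Y^{\,1/2},
$$
that is, $|\nabla F|^2\le4\Lambda^2\nabla^2F$. For $\alpha\le1/(4\Lambda^2)$ this makes $\nabla^2\Phi\le0$ in the disc, which proves (7).

To prove (8), let $m_\pm=|u|^2+|v|^2\pm2|u^\dagger v|$ be the extreme values of $q_s$ on the circle. They are taken at opposite points, and $m_+m_-=(|u|^2-|v|^2)^2+4\Delta_s$. Define $\nu_s\in[0,1]$ by
$$
1-2\nu_s=\frac{|u|^2-|v|^2}{\sqrt{m_+m_-}},\qquad\text{so that}\qquad \nu_s(1-\nu_s)=\frac{\Delta_s}{m_+m_-}.
$$
On the circle,
$$
-\partial_r\ln q_s=(1-2\nu_s)Q_s-1,\qquad Q_s=\frac{\sqrt{m_+m_-}}{q_s},\qquad\oint Q_s=1 .\tag{10}
$$

For almost every $s$, the derivative of $\ln(m_+/m_-)$ is the difference between the values of $n_s$ at the two extreme points. It is at most 1, and by (9) it is also at most $2\sqrt{\nu_s}$. At $s=0$, interlacing and $\sigma_j\le1$ give $m_+/m_-\le2$. The oscillation $\Omega=\max F-\min F$ on the circle therefore satisfies
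$$
\Omega\le1+\Lambda\min\big(1,2\sqrt{\bar\nu}\big).
$$
In particular $\alpha\Omega\le1$, so $e^{\alpha\Omega}-1\le2\alpha\Omega$. From (10),
$$
\oint\partial_r\Phi\le\alpha\big(\Phi_{\max}-\Phi_{\min}-2\bar\nu\,\Phi_{\min}\big)
\le\alpha\,\Phi_{\min}\big(2\alpha+4\alpha\Lambda\sqrt{\bar\nu}-2\bar\nu\big).
$$
Maximizing over $\bar\nu$ gives (8). ∎

*Proof of the theorem.* For a random matrix $t$ write
$$
Z_\alpha[t]=\limsup_{N\to\infty}\langle e^{-\alpha F(t)}\rangle .
$$
Since $F\le e^\Lambda\,\mathrm{Tr}(tt^\dagger)$, the event $g<e^{-\Lambda}$ implies $F\le1$. The left side of (1) is thus at most $e^\alpha Z_\alpha[t(0)]$, for any $\alpha>0$.

We have $F=\sum_jf(\sigma_j)$, where $f(\sigma)$ is the average of $\ln(1+e^s\sigma^2)$ over $s$. So $F$ is additive over direct sums, and $F(tP)\le F(t)$ for a projection $P$. Each singular value above $e^{-\Lambda/3}$ contributes at least $\Lambda/18$.

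Also $(f')^2\le4e^\Lambda f$. Together with Mirsky's inequality $\sum_j|\sigma_j(t)-\sigma_j(t')|^2\le\|t-t'\|_2^2$, this gives
$$
\big|\sqrt{F(t)}-\sqrt{F(t')}\big|\le e^{\Lambda/2}\|t-t'\|_2 .
$$
In particular $F(t')\le2F(t)+2$ unless $\|t-t'\|_2>e^{-\Lambda/2}$. Markov's inequality and (S2) now give
$$
Z_{2\alpha}[\tau_A(b)]\le e^{2\alpha}Z_\alpha[t_A(b)]+\mathcal E,\qquad
\mathcal E=C_0w^{-C_0}e^{\Lambda/2-c_0wb^{1/d}} .\tag{11}
$$

Next take $J$ cells $A_i$ of side $w$ with disjoint triples. The matrices $\tau_{A_i}(b)$ are independent, and their sum is a direct sum. Let $a$ equal $0$ on each $A_i$ and $b$ on each $3A_i\setminus A_i$, and let $P$ project on a set containing all the $A_i$. The same argument gives
$$
Z_{2\alpha}[t(a)P]\le e^{2\alpha}\prod_{i=1}^JZ_\alpha[\tau_{A_i}(b)]+J\mathcal E .\tag{12}
$$

A cube of side $w$ is tiled by the triples of $n^{d-1}$ cells of side $w/(3n)$, which we call its $n$-subcells. Put $c_1=1/(100C_0)$. By (S1) and (S2), every cell of side at least $1/(3c_1\Lambda)$ satisfies
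$$
\mathrm{Prob}\big(\|\tau_A(b)\|\ge\tfrac12e^{-0.03\Lambda}\big)\ge p/2\tag{13}
$$
once $b$, and then $N$, are large enough. Below, $c$ and $C$ are positive constants that may change from line to line.

*The case $d\ge4$.* Take the $\lfloor c_1\Lambda\rfloor$-subcells of the cross section, and let $\alpha=1/(8\Lambda^2)$. By (13), each has
$$
Z_\alpha[\tau_A(b)]\le1-\tfrac p2\big(1-e^{-\alpha\Lambda/18}\big)\le e^{-c/\Lambda}.
$$
There are $J\ge c\Lambda^{d-1}$ of them. Apply (12), and remove all absorption by Lemma 1 and (7). This gives
$$
Z_{2\alpha}[t(0)]\le e^{2\alpha-c\Lambda^{d-2}}+J\mathcal E .
$$
Letting $b\to\infty$ proves (1).

*The case $d=3$.* The preceding argument now gives only a power of $g$, with an exponent that may be too small for a dip. We need a larger $\alpha$, and by (8) the removal of absorption then has a cost. We therefore remove the walls in three stages. Set
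$$
n_2=\lceil\Lambda^{1/14}\rceil,\quad w_2=\frac1{3n_2},\quad n_1=\lceil\Lambda^{1/2}\rceil,\quad w_1=\frac{w_2}{3n_1},\quad n_0=\lfloor c_1\Lambda w_1\rfloor ,
$$
$$
b_1=\Big(\frac{2\Lambda}{c_0w_1}\Big)^3,\qquad b_2=\Big(\frac{2\Lambda^{8/7}}{c_0w_2}\Big)^3,\qquad\alpha=\gamma\Lambda^{-13/7}.
$$
Up to constant factors, $n_0\sim\Lambda^{3/7}$, $b_1\sim\Lambda^{33/7}$ and $b_2\sim\Lambda^{51/14}$, so $b_2<b_1$. The constant $\gamma\le1$ will be chosen small. The constants $c,C$ do not depend on it, and $\Lambda$ is taken large after it is fixed.

With these choices the error terms in (11) and (12) are at most $e^{-\Lambda}$ for $(w_1,b_1)$, and at most $e^{-\Lambda^{8/7}}$ for $(w_2,b_2)$. For all exponents up to $16\alpha$, (8) gives
$$
\kappa\le C\gamma^3\Lambda^{-25/7}.\tag{14}
$$

*Stage 1: a bar of width $w_1$ has many channels.* Let $A$ be a cell of side $w_1$. Let $a$ vanish on its $n_0$-subcells and equal a large $b\ge b_1$ elsewhere. Put $k=2\lfloor pn_0^2/8\rfloor$ and $R=k\Lambda/8$.

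By independence and Chebyshev's inequality, the event in (13) occurs for at least $k$ subcells with probability at least $3/4$. The errors in (S2) are as small as we wish when $b$ is large. So with probability at least $1/2$ the matrix $t(a)P_A$ has $\sigma_k\ge e^{-\Lambda/32}$, and hence $\sigma_1\cdots\sigma_k\ge e^{-R/4}$.

We apply Lemma 1 to
$$
\Phi(t)=\ln2-\ln\big\|e^{-R}\oplus\wedge^kt\big\|_* .
$$
Here $\wedge^kt$ is the matrix of $k\times k$ minors, whose operator norm is $\sigma_1\cdots\sigma_k$. The norm $\|\cdot\|_*$ is a Schatten norm of even order, chosen for each $N$ so high that it is at most twice the operator norm. Then $\Phi$ is smooth, and
$$
0\le\Phi-\min\{R,\,-\ln(\sigma_1\cdots\sigma_k)\}\le\ln2 .
$$
The logarithm of the norm of an analytic function is subharmonic. Hence (2) holds with $\kappa=0$ and $L=2ke^R$.

For $t(a)P_A$ we have $\langle\Phi\rangle\le5R/8+\ln2$. By Lemma 1 the same bound holds for $t_A(b_1)$ as $N\to\infty$. Markov's inequality then shows that $t_A(b_1)$ has $\sigma_1\cdots\sigma_k>e^{-R}$ with probability at least $1/3$. Since all $\sigma_j\le1$, this event implies $\sigma_{k/2}\ge e^{-\Lambda/4}$, and thus $F\ge k\Lambda/36\ge c\Lambda^{13/7}$. It follows that $Z_\alpha[t_A(b_1)]\le e^{-c\gamma}$, and by (11),
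$$
Z_{2\alpha}[\tau_A(b_1)]\le e^{-c\gamma}.\tag{15}
$$

*Stage 2: merging into a bar of width $w_2$.* Let $A$ be a cell of side $w_2$. Let $a$ equal $0$ on its $n_1$-subcells, $b_1$ on the rest of $3A$, and $b_2$ outside $3A$. There are $n_1^2\ge\Lambda$ subcells, so (12) and (15) give
$$
Z_{4\alpha}[t(a)P_A]\le e^{-c\gamma\Lambda}.
$$
Lower the profile to $a'=b_21_{A^c}$. Since $\int(a-a')\le9w_2^2b_1\le C\Lambda^{32/7}$, Lemma 1 and (14) give
$$
Z_{4\alpha}[t_A(b_2)]\le\exp\big(C\gamma^3\Lambda-c\gamma\Lambda\big).
$$
Fix $\gamma$ so small that $C\gamma^2\le c/2$. Then (11) yields
$$
Z_{8\alpha}[\tau_A(b_2)]\le e^{-c\gamma\Lambda}.\tag{16}
$$

*Stage 3: merging into the cube.* Let $a$ equal $0$ on the $n_2$-subcells of the cross section and $b_2$ elsewhere. There are $n_2^2\ge\Lambda^{1/7}$ subcells, so (12) and (16) give
$$
Z_{16\alpha}[t(a)]\le e^{-c\gamma\Lambda^{8/7}}.
$$
By Lemma 1 and (14), removing all the remaining absorption multiplies this bound by at most $e^{2\pi\kappa b_2/W}\le e^{C\Lambda^{1/14}}$. This proves (1) for $d=3$.

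Finally, $\{g<e^{-\Lambda}\}$ is open in $[0,\infty]$, so (1) passes to every weak limit of the distributions. The exponents $8/7$ and $d-2$ exceed one, which gives the remaining statements. ∎

Table I compares the theorem with earlier results.

TABLE I. The weight of the critical distribution below $g=e^{-\Lambda}$.

| Source | Result | Basis |
|---|---|---|
| Ref. 1 | dip in the histogram, $d=3$ | simulation, $N\le20$ |
| Ref. 3 | about $e^{-c\Lambda^2}$, $d=3,4$ | simulation, $N\le18$, and Wigner surmise |
| Ref. 5 | $e^{-c\Lambda}$ | uncoupled identical wires |
| Ref. 6 | $e^{-c\Lambda^2}$, all $d$ | uncoupled wires |
| Eq. (1), $d=3$ | at most $e^{-c\Lambda^{8/7}}$ | TB model, $N\to\infty$, given (S1)–(S3) |
| Eq. (1), $d\ge4$ | at most $e^{-c\Lambda^{d-2}}$ | TB model, $N\to\infty$, given (S1)–(S3) |

In three dimensions, a nonzero $p_c(0)$, a $\delta$ peak at the origin and the power law of Ref. 5 are all incompatible with (S1)–(S3). In four dimensions we obtain the log-normal decay seen in Ref. 3 as an upper bound. For $d\ge5$ a log-normal tail is excluded, so it cannot be the universal form proposed in Ref. 6. The proof is the same for periodic and fixed sides, although the shape of $p_c(g)$ depends on this choice [14].

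Equation (1) bounds the integrated weight, which is what a histogram measures, and not the density at each point. We have no matching lower bound, and we do not expect $8/7$ to be optimal, since the data of Ref. 3 suggest at least 2. The argument does not cover the 2d quantum Hall transition also discussed in Ref. 1.

In summary, three scaling properties of the mobility edge force a dip in $p_c(g)$ in the limit of infinite size. The weight near $g=0$ vanishes faster than any power, and every moment of the limiting critical resistance is finite. Proving the three properties and finding the exact exponent of the tail remain open.

---

[1] C. M. Soukoulis, X. Wang, Q. Li and M. M. Sigalas, Phys. Rev. Lett. **82**, 668 (1999).

[2] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **78**, 4083 (1997).

[3] P. Markoš, Phys. Rev. Lett. **83**, 588 (1999); arXiv:cond-mat/0211037.

[4] B. Shapiro, Phys. Rev. Lett. **65**, 1510 (1990); A. Cohen and B. Shapiro, Int. J. Mod. Phys. B **6**, 1243 (1992).

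[5] B. Shapiro, Philos. Mag. B **56**, 1031 (1987); A. Cohen, Y. Roth and B. Shapiro, Phys. Rev. B **38**, 12125 (1988).

[6] I. M. Suslov, arXiv:1611.02522.

[7] A. MacKinnon and B. Kramer, Phys. Rev. Lett. **47**, 1546 (1981); J.-L. Pichard and G. Sarma, J. Phys. C **14**, L127 (1981).

[8] F. Wegner, Z. Phys. B **25**, 327 (1976).

[9] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[10] M. Aizenman, Nucl. Phys. B **485**, 551 (1997).

[11] F. Wegner, Z. Phys. B **44**, 9 (1981).

[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[14] K. Slevin, T. Ohtsuki and T. Kawarabayashi, Phys. Rev. Lett. **84**, 3915 (2000).
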